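\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\lsnr}{\textsf{\small LocalSearch-NR}}
\newcommand{\lsr}{\textsf{\small LocalSearch-R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spn}{span}

\title{Volumetric Spanners from Base Times Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
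A volumetric spanner of a set $X\subset\R^d$ is a subset from which every vector of $X$ can be recovered with a coefficient vector of length at most one. Bhaskara, Mahabadi and Vakilian proved that local search for the determinant finds a spanner of size $3d$ after $O(d\log d)$ swaps, as a special case of a trade-off between size, coefficient length and running time. We give a short proof of the whole trade-off, for the same algorithm and with the same constants. The only property of determinants that it needs is that volume equals base times height. The coefficients are read off from one column of a projection matrix, whose diagonal consists of the determinants that the algorithm compares. The guarantees for $\ell_p$ spanners and for coresets for the minimum volume enclosing ellipsoid follow in a few more lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

A large collection of vectors can often be replaced by a few of its members, provided that the rest are linear combinations of these with small coefficients. The oldest result of this kind is Auerbach's lemma: if $d$ vectors of a set $X\subset \R^d$ span a parallelepiped of the largest possible volume, then they express all of $X$ with coefficients in $[-1,1]$. Such bases, and their $\ell_2$ counterparts called \emph{volumetric spanners}, guide exploration in bandit problems~\citep{AK08,HK16}. They also serve as well-conditioned spanning sets in matrix approximation~\citep{WY23}.

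Bhaskara, Mahabadi and Vakilian~\citep{BMV23} showed that a natural algorithm produces volumetric spanners of linear size. It keeps $r\ge d$ vectors, and it exchanges one of them whenever this increases $\det(\sum v_iv_i^T)$ by a factor larger than $1+\delta$. Auerbach's lemma has an immediate proof, because Cramer's rule links the coefficients directly to the volumes being compared. For $r>d$, the known proofs make this link indirectly, through the inverse of $\sum v_iv_i^T$ and the formulas for rank-one updates. In this paper we restore a direct link, by looking at the linear dependencies among the vectors.

\subsection{Our Results}\label{sec:results}

\paragraph{The main theorem, from one fact.}
We reprove the main theorem of~\citep{BMV23} (Theorem~3.6 there, and Theorem~\ref{thm:main} here). It says that local search stops after $O(\frac d\delta\log r)$ swaps, and that every vector left out is then a combination of the $r$ chosen vectors with coefficients satisfying
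\begin{equation}\label{eq:bound}
\norm{\alpha}_2^2\le \frac{d+r\delta}{r-d+1}.
\end{equation}
The idea is as follows. Take the $r$ chosen vectors and one more, and let $P$ be the orthogonal projection onto the space of linear dependencies among these $r+1$ vectors. Computing one volume as base times height in two ways shows that $P_{ii}$ is proportional to the determinant left when the $i$th vector is omitted. By local optimality, the extra vector therefore has nearly the largest diagonal entry. Its column of $P$ is a dependency, and solving this dependency for the extra vector gives~\eqref{eq:bound}.

The number of swaps is also bounded by base times height. No matrix is inverted, and we use neither the matrix determinant lemma, nor the Sherman--Morrison and Cauchy--Binet formulas, nor any earlier guarantee for the greedy initialization. The entire proof consists of Fact~\ref{fact:bh} and Lemmas~\ref{lem:time} and~\ref{lem:coef}.

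\paragraph{Other norms and coresets.}
For completeness, we derive the constructions of $\ell_p$ spanners and of coresets for the minimum volume enclosing ellipsoid (MVEE) given in~\citep{BMV23}. The coreset proof needs no Lagrangian duality. The lower bounds of~\citep{BMV23} for $p<2$ are independent of the main theorem, and we do not revisit them.

\subsection{Related work}\label{sec:related}

The case $\delta=0$ of~\eqref{eq:bound} predates the name ``volumetric spanner''. Mikhalev and Oseledets~\citep{MO18}, who attribute it to de Hoog and Mattheij~\citep{dHM07}, prove it from three ingredients: a double count in the Cauchy--Binet formula, the formula for the determinant after adding a vector, and the formula for a least-norm solution. Osinsky~\citep{Osi18} analyzes the corresponding exchange algorithm. The proof in~\citep{BMV23} follows the work of Madan et al.~\citep{MSTX19} on experimental design. It derives an exact formula for a swap from the determinant lemma and Sherman--Morrison, sums it using two identities for leverage scores, and passes to coefficients with the pseudoinverse. Its running time bound combines Cauchy--Binet with the analysis of the greedy algorithm in~\citep{CM09}.

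The closest work, and the simplest proof of both parts of the theorem that we know of, is by Osinsky and Kozyrev~\citep{OK26}. They split a swap into an addition and a removal. Each step has its own determinant formula, Sherman--Morrison relates the leverage scores before and after the addition, and the pseudoinverse supplies the coefficients. Fampa and Lee~\citep{FL26} also argue through the leverage scores of the enlarged set. For the running time, \citep{OK26} proves a greedy guarantee for $d$ vectors and extends it to $r$ vectors by Cauchy--Binet.

We borrow three things. Averaging over the $r+1$ ways to omit a vector is the plan of~\citep{MO18,OK26}. Identity~\eqref{eq:key} below is a form of the classical deletion formula of regression diagnostics, where it is also well known that deleting an observation amounts to adjoining a coordinate vector; see~\citep{BKW80}. The coordinatewise bound in Lemma~\ref{lem:time} is the standard property of pivoted QR used in~\citep[Proposition~1]{OK26}. Our contribution is to take the coefficients from the same projection that records the determinants. This removes the addition formula, the update of the inverse and the least-norm formula together. Bounding the rows of the $d\times r$ matrix directly then removes Cauchy--Binet as well.

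\section{Preliminaries and Notation}\label{sec:prelims}

Throughout, $X=\{v_1,\dots,v_n\}$ spans $\R^d$. As in~\citep{BMV23}, this loses nothing, since one can work inside $\spn X$. For a set or multiset $S$ of indices, $V_S$ is the matrix with columns $v_i$, $i\in S$. We write $e_i$ for the coordinate vectors and $\norm{\cdot}$ for the Euclidean norm.

\begin{definition}[$\ell_p$-volumetric spanner]
A set $S\subseteq[n]$ is a $c$-approximate $\ell_p$-volumetric spanner of $X$ if each $v_j$ equals $V_S\alpha$ for some $\alpha$ with $\norm{\alpha}_p\le c$. We drop the word ``approximate'' when $c=1$.
\end{definition}

\paragraph{Volume.}
For a matrix $A$, let $\vol(A)=\sqrt{\det(AA^T)}$. This is the volume of the parallelepiped spanned by the \emph{rows} of $A$, and it does not depend on their order. The quantity that local search increases is
\[
\vol(V_S)^2=\det\Big(\sum_{i\in S}v_iv_i^T\Big).
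\]

\begin{fact}[Base times height]\label{fact:bh}
Let $F$ and $G$ be matrices with the same number of columns. Obtain $G'$ by projecting each row of $G$ onto the orthogonal complement of the rows of $F$. Then
\[
\vol\begin{pmatrix}F\\G\end{pmatrix}=\vol(F)\vol(G').
\]
In particular, $\vol(A)$ is the product of the \emph{heights} of the rows of $A$, where the height of a row is its distance from the span of the rows below it.
\end{fact}

\begin{proof}
Replacing $G$ by $G'$ subtracts combinations of the rows of $F$ from the rows of $G$. This multiplies the stacked matrix on the left by a matrix of determinant one, so the volume is unchanged. The new Gram matrix is block diagonal, with blocks $FF^T$ and $G'G'^T$. The last claim follows by removing one row at a time.
\end{proof}

\section{Local Search for Volumetric Spanners}\label{sec:ls}

Algorithm~\ref{alg:ls} is the procedure of~\citep{BMV23}. It assumes $r\le n$; if $n<r$, then $X$ itself is a spanner of smaller size. The variant $\lsr$, which we need only in Section~\ref{sec:mvee}, allows repetitions: $S$ is a multiset, $j$ ranges over all of $[n]$, and $r$ may exceed $n$.

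\begin{algorithm}[ht]
\caption{$\lsnr$, with parameters $r\ge d$ and $\delta>0$}\label{alg:ls}
\begin{algorithmic}[1]
\FOR{$k=1,\dots,d$}
\STATE Let $b_k$ be a vector of $X$ farthest from $\spn(b_1,\dots,b_{k-1})$
\ENDFOR
\STATE Let $S$ consist of the indices of $b_1,\dots,b_d$ and any $r-d$ further indices
\WHILE{some $i\in S$ and $j\notin S$ satisfy $\vol(V_{S-i+j})^2>(1+\delta)\vol(V_S)^2$}
\STATE $S\leftarrow S-i+j$
\ENDWHILE
\RETURN $S$
\end{algorithmic}
\end{algorithm}

\subsection{Running Time}

\begin{lemma}\label{lem:time}
Both procedures keep $\vol(V_S)>0$ and make at most $d\ln r/\ln(1+\delta)$ swaps.
\end{lemma}

\begin{proof}
Let $h_k>0$ be the distance from $b_k$ to $\spn(b_1,\dots,b_{k-1})$. Orthogonal maps of $\R^d$ preserve distances and every $\vol(V_S)$, so we may assume that $\spn(b_1,\dots,b_k)=\spn(e_1,\dots,e_k)$ for all $k$.

By the choice of $b_k$, the $k$th coordinate of every vector of $X$ is at most $h_k$ in absolute value. So the $k$th row of $V_S$ always has length, and hence height, at most $\sqrt r\,h_k$. At the start this row has height at least $h_k$, because it has the entry $\pm h_k$ in the column $b_k$, where all the rows below it vanish.

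By Fact~\ref{fact:bh}, $\vol(V_S)^2$ starts at $\prod_k h_k^2$ or more and never exceeds $r^d\prod_k h_k^2$. Each swap multiplies it by more than $1+\delta$.
\end{proof}

\subsection{Analysis of a Local Optimum}

\begin{lemma}\label{lem:coef}
Let $U=[u_1\ \cdots\ u_r]$ be a $d\times r$ matrix with $\vol(U)>0$, and let $u_0\in\R^d$ and $\delta\ge0$. Suppose that replacing any one column of $U$ by $u_0$ multiplies $\vol(U)^2$ by at most $1+\delta$. Then $u_0=U\alpha$ for some $\alpha$ satisfying~\eqref{eq:bound}.
\end{lemma}

\begin{proof}
Let $A=[u_0\ u_1\ \cdots\ u_r]$, and let $A_i$ be $A$ with column $i$ set to zero. The hypothesis says that $\vol(A_i)^2\le(1+\delta)\vol(A_0)^2$ for $i=1,\dots,r$. Let $P$ be the orthogonal projection of $\R^{r+1}$ onto $\ker A$, the orthogonal complement of the rows of $A$. As for any orthogonal projection, $\norm{Pe_i}^2=P_{ii}$.

Append the row $e_i$ to $A$ and apply Fact~\ref{fact:bh} twice. With $A$ as the base, the volume is $\vol(A)\norm{Pe_i}$. With $e_i$ as the base, it is $\vol(A_i)$. Hence
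\begin{equation}\label{eq:key}
\vol(A)^2\,P_{ii}=\vol(A_i)^2\qquad(i=0,\dots,r).
\end{equation}
Since $\vol(A_0)=\vol(U)>0$, both $\vol(A)$ and $P_{00}$ are positive. The hypothesis now reads $P_{ii}\le(1+\delta)P_{00}$, and so
\[
r+1-d=\dim\ker A=\tr P\le(1+r+r\delta)\,P_{00}.
\]
The vector $Pe_0/P_{00}$ lies in $\ker A$, has zeroth coordinate $1$, and has squared length $1/P_{00}$. Write it as $(1,-\alpha)$. Then $u_0=U\alpha$ and
\[
\norm{\alpha}^2=\frac1{P_{00}}-1\le\frac{1+r+r\delta}{r+1-d}-1=\frac{d+r\delta}{r-d+1}.\qedhere
\]
\end{proof}

\subsection{Spanners in the \texorpdfstring{$\ell_2$}{l2} Norm}

\begin{theorem}[{\citep[Theorem~3.6]{BMV23}}]\label{thm:main}
Let $d\le r\le n$ and $\delta>0$. On input $X$, the procedure $\lsnr$ returns a $c$-approximate $\ell_2$-volumetric spanner of size $r$, where
\[
c=\max\Big\{1,\Big(\frac{d+r\delta}{r-d+1}\Big)^{1/2}\Big\}.
\]
It takes at most $d\ln r/\ln(1+\delta)$ iterations, which is $O(\frac d\delta\log r)$ for bounded $\delta$. For $r=3d$ and $\delta=1/3$, it returns an $\ell_2$-volumetric spanner of size $3d$ after $O(d\log d)$ iterations.
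\end{theorem}

\begin{proof}
Lemma~\ref{lem:time} bounds the number of iterations. If $j\in S$, then $v_j=V_S\alpha$ for a coordinate vector $\alpha$. If $j\notin S$, the stopping rule is the hypothesis of Lemma~\ref{lem:coef} for $U=V_S$ and $u_0=v_j$. For $r=3d$ and $\delta=1/3$, the right side of~\eqref{eq:bound} is $2d/(2d+1)<1$.
\end{proof}

\noindent\emph{Remark.}
The simplified expression $O(\frac d\delta\log r)$ presupposes bounded $\delta$ in~\citep{BMV23} too, where it comes from the estimate $1/\ln(1+\delta)=O(1/\delta)$. It cannot hold for all $\delta$.\footnote{A variant of Kahan's matrix shows this. Take $r=d$, $v_k=2^{-k}e_k-\frac12\sum_{l<k}2^{-l}e_l$ for $k\le d$, and $v_{d+1}=\frac12\sum_{l\le d}2^{-l}e_l$. The initialization selects $v_1,\dots,v_d$. Exchanging $v_1$ for $v_{d+1}$ multiplies the determinant by $\frac14(9/4)^{d-1}$. So for $\delta=2^d$ and large $d$ a swap occurs, although $\frac d\delta\log r\to0$.} The bound $d\ln r/\ln(1+\delta)$ has no such restriction.

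\subsection{Spanners in the \texorpdfstring{$\ell_p$}{lp} Norm}

\begin{corollary}
For $p\ge2$, the output of $\lsnr$ with $r=3d$ and $\delta=1/3$ is an $\ell_p$-volumetric spanner. For $1\le p<2$, $r\ge2d$ and $\delta=d/r$, the output is a $\max\{1,2\sqrt d\,r^{1/p-1}\}$-approximate $\ell_p$-volumetric spanner. When $1<p<2$, this factor equals $1$ once $r\ge(4d)^{p/(2p-2)}$.
\end{corollary}

\begin{proof}
For $p\ge2$ we have $\norm{\alpha}_p\le\norm{\alpha}_2$. For $p<2$, the vectors in $S$ are again represented by coordinate vectors. For the others, \eqref{eq:bound} gives $\norm{\alpha}_2^2\le4d/r$, and H\"older's inequality gives $\norm{\alpha}_p\le r^{1/p-1/2}\norm{\alpha}_2\le2\sqrt d\,r^{1/p-1}$.
\end{proof}

\section{Application: Coresets for MVEE}\label{sec:mvee}

Let $\cE(X)$ be the smallest origin-centered ellipsoid containing $X$, that is, the MVEE of $X\cup(-X)$. Define $\cE(S)$ in the same way for the vectors indexed by $S$, and write $|\cdot|$ for Lebesgue measure. Following~\citep{BMV23}, we call $S$ a \emph{coreset} if $|\cE(X)|\le(1+\eps)^d|\cE(S)|$.

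\begin{theorem}[{\citep[Theorem~4.2]{BMV23}}]
For $\eps>0$, the output $S$ of $\lsr$ with $r=\lceil(1+4/\eps)d\rceil$ and $\delta=\eps d/(4r)$ is a coreset.
\end{theorem}

\begin{proof}
Put $\gamma=(d+r\delta)/(r-d+1)$, and let $\omega$ be the measure of the unit ball of $\R^d$. Since repetitions are allowed, Lemma~\ref{lem:coef} applies to every $v_j$. So $X$ lies in the ellipsoid $\{V_S\alpha:\norm{\alpha}^2\le\gamma\}$, whose semi-axes are $\sqrt\gamma$ times the singular values of $V_S$. Thus $|\cE(X)|\le\omega\gamma^{d/2}\vol(V_S)$.

Next write $\cE(S)=\{x:\norm{Lx}\le1\}$ with $L$ a $d\times d$ matrix, so that $|\cE(S)|=\omega/|\det L|$. The $r$ columns of $LV_S$ have length at most one, so the squared lengths of its $d$ rows sum to at most $r$. Fact~\ref{fact:bh} and the AM--GM inequality give $|\det L|\vol(V_S)=\vol(LV_S)\le(r/d)^{d/2}$. Therefore
\[
\Big(\frac{|\cE(X)|}{|\cE(S)|}\Big)^{2/d}\le\frac{\gamma r}{d}
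=\frac{r}{r-d+1}\Big(1+\frac{r\delta}{d}\Big)\le\Big(1+\frac\eps4\Big)^2.\qedhere
\]
\end{proof}

\section{Conclusion}

Both the quality and the running time of local search for volumetric spanners follow from the rule that volume is base times height. For $r>d$, the projection onto the linear dependencies takes over the role of Cramer's rule in Auerbach's lemma: its diagonal lists the competing determinants, and its columns give the coefficients.

\begin{thebibliography}{99}

\bibitem{AK08} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{Journal of Computer and System Sciences}, 74(1):97--114, 2008.

\bibitem{BKW80} D.~A. Belsley, E.~Kuh, and R.~E. Welsch. \emph{Regression Diagnostics}. Wiley, 1980.

\bibitem{BMV23} A.~Bhaskara, S.~Mahabadi, and A.~Vakilian. Tight bounds for volumetric spanners and applications. arXiv:2310.00175, 2023.

\bibitem{CM09} A.~\c{C}ivril and M.~Magdon-Ismail. On selecting a maximum volume sub-matrix of a matrix and related problems. \emph{Theoretical Computer Science}, 410:4801--4811, 2009.

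\bibitem{dHM07} F.~R. de~Hoog and R.~M.~M. Mattheij. Subset selection for matrices. \emph{Linear Algebra and its Applications}, 422:349--359, 2007.

\bibitem{FL26} M.~Fampa and J.~Lee. Row-sparse ah-symmetric reflexive generalized inverses with a few extra rows: local search with approximation guarantees. arXiv:2611.09719, 2026.

\bibitem{HK16} E.~Hazan and Z.~Karnin. Volumetric spanners: an efficient exploration basis for learning. \emph{Journal of Machine Learning Research}, 17, 2016.

\bibitem{MSTX19} V.~Madan, M.~Singh, U.~Tantipongpipat, and W.~Xie. Combinatorial algorithms for optimal design. In \emph{Conference on Learning Theory}, 2019.

\bibitem{MO18} A.~Mikhalev and I.~V. Oseledets. Rectangular maximum-volume submatrices and their applications. \emph{Linear Algebra and its Applications}, 538:187--211, 2018. arXiv:1502.07838.

\bibitem{Osi18} A.~Osinsky. Rectangular maximum volume and projective volume search algorithms. arXiv:1809.02334, 2018.

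\bibitem{OK26} A.~Osinsky and I.~Kozyrev. Subset selection for matrices by column exchange. arXiv:2604.14418, 2026.

\bibitem{WY23} D.~P. Woodruff and T.~Yasuda. New subset selection algorithms for low rank approximation: offline and online. In \emph{Symposium on Theory of Computing}, 2023.

\end{thebibliography}

\end{document}
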